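\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\lD}{\lambda^{\mathcal D}}
\newcommand{\ve}{\varepsilon}
\begin{document}
\title{\bf The Asymptotic Profiles of the Principal Eigenvalue of an Elliptic Operator with Large Smooth Advection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lambda(s)$ be the principal Neumann eigenvalue of $-\Delta-2s\nabla m\cdot\nabla+c$ in a bounded domain of $\R^d$, $d\ge2$. Bai, Xu, Zhang and Zhou found a $C^1$ potential $m$ for which $\lambda(s)$ has no limit as $s\to+\infty$. We determine, up to $o(1)$, all functions $\lambda(s)$ produced by $C^\infty$ potentials whose gradient points inward on the boundary. In the variable $\tau=\frac12(\log s)^2$, after subtraction of a value of $c$ and subject to a bound on the range, they are exactly the lower envelopes of the functions
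\[
e^{-\alpha\tau}\big(Pe^{(d-1)\tau/2}+Qe^{-\tau/3}\big),\qquad P,Q\ge0,\quad 0\le\alpha\le\tfrac{d-1}2 .
\]
We also show that, for every nonconstant $c$, convergence fails for a smooth potential with finitely many critical points and one local maximum. We identify the Hessians that allow this.

\textbf{AMS Subject Classification}: 35P15, 35P20, 35B25.
\end{abstract}

\section{Introduction}
Principal eigenvalues decide the persistence of populations and the speed of fronts in reaction--diffusion models, so it is important to know how they respond to a strong drift. Let $\Omega\subset\R^d$ be a bounded smooth domain, let $c\in C(\bar\Omega)$, and let $\lambda(s)=\lambda(s,m)$ be the principal eigenvalue of
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
-\Delta\varphi-2s\nabla m\cdot\nabla\varphi+c\varphi=\lambda(s)\varphi&\text{in }\Omega,\\
\nabla\varphi\cdot\mathbf n=0&\text{on }\partial\Omega,
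\end{array}\right.
\end{equation}
where $\mathbf n$ is the outward normal.

For divergence free drifts tangent to the boundary, the limit as $s\to+\infty$ was found by Berestycki, Hamel and Nadirashvili \cite{BHN}. For \eqref{eq} with non-degenerate critical points, Chen and Lou \cite{CL} proved that
\begin{equation}\label{CL}
\lim_{s\to+\infty}\lambda(s)=\min\{c(x):x\text{ is a local maximum point of }m\}.
\end{equation}
In one dimension, Peng and Zhou \cite{PZ} obtained convergence for degenerate potentials with finitely many changes of monotonicity; see also \cite{CLM}. Planar non-gradient drifts are treated in \cite{LLZ}.

The first example of non-convergence is due to Bai, Xu, Zhang and Zhou \cite{BXZZ}. Their domain is a ball, and their $c$ is radial and exceeds, outside an annulus, the Dirichlet eigenvalue of that annulus. Their potential is radial and $C^1$. It is constant on the annulus and oscillates infinitely often next to it. Zhang \cite{Z} recently gave a $C^{1,1}$ counterexample for the small diffusion limit, which is a different problem.

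In this paper we ask which functions of $s$ can occur when the potential is smooth. Throughout, $d\ge2$ and
\[
A=\frac{d-1}2,\qquad \tau(s)=\frac12(\log s)^2\quad(s\ge1).
\]
The answer needs one definition and one hypothesis.

\begin{definition}
Let $\G$ be the family of functions
\[
g(t)=e^{-\alpha t}\big(Pe^{At}+Qe^{-t/3}\big),\qquad P,Q\ge0,\quad 0\le\alpha\le A .
\]
An envelope is the pointwise infimum on $\R$ of a nonempty subfamily of $\G$.
\end{definition}

The family $\G$ is translation invariant and contains the nonnegative constants.

\medskip
\noindent\textbf{(H)} $m\in C^\infty(\bar\Omega)$ and $\nabla m\cdot\mathbf n<0$ on $\partial\Omega$.
\medskip

No assumption is made on the interior critical set.

\begin{theorem}\label{main}
For a function $\Lambda:[1,\infty)\to\R$, the following are equivalent.

(1) Some $m$ satisfying (H) has $\lambda(s,m)-\Lambda(s)\to0$ as $s\to+\infty$.

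(2) There are $p,q\in\Omega$ and an envelope $F\le c(q)-c(p)$ such that
\[
\Lambda(s)=c(p)+F(\tau(s))+o(1)\quad\text{as }s\to+\infty .
\]
\end{theorem}

\begin{remark}\rm
Thus a $C^\infty$ counterexample exists in every domain and for every nonconstant $c$. If $c(p)<c(q)$, the choice
\[
F(t)=\min\Big\{c(q)-c(p),\ \inf_{n\ge1}\tfrac1n\big(e^{A(t-n^2)}+e^{-(t-n^2)/3}\big)\Big\}
\]
makes $[c(p),c(q)]$ the set of limit points of $\lambda(s)$. Every envelope satisfies $-\frac{3d-1}6F\le F'\le\frac{d-1}2F$ almost everywhere. Hence $\lambda$ crosses a given interval $O((\log S)^2)$ times for $s\le S$. Periodic envelopes show that this order is attained.
\end{remark}

Our second result shows that, unlike in one dimension, non-convergence needs neither a region where $m$ is constant nor infinitely many critical points. It also gives the exact condition on Hessians that guarantees \eqref{CL} for a finite critical set.

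\begin{theorem}\label{finite}
(1) Let $m$ satisfy (H) and have finitely many critical points. Suppose that at each of them $D^2m$ has a positive eigenvalue or a kernel of dimension at most one. Then \eqref{CL} holds.

(2) Let $p\ne q$ be points of $\Omega$, and let $\mathsf H\le0$ be a symmetric matrix with $\dim\ker\mathsf H\ge2$. There is an $m$ satisfying (H) with finitely many critical points, all non-degenerate except $p$, such that $D^2m(p)=\mathsf H$, the only local maximum point is $q$, and
\[
\liminf_{s\to+\infty}\lambda(s)=c(p),\qquad\limsup_{s\to+\infty}\lambda(s)=c(q)
\]
for every $c\in C(\bar\Omega)$ with $c(p)<c(q)$.
\end{theorem}

Our potentials are not radial. We do not classify the profiles for $d=1$, or for drifts that fail to point inward.

The proof of Theorem \ref{main} runs as follows. Let $u=e^{sm}\varphi$ be normalized in $L^2$. In Section 3 we show that almost all the energy lies where $u^2\ge s^{-1/3-o(1)}$, and that $u^2\le s^{A+o(1)}$ unless $\lambda(s)$ is close to its upper limit. A power of $\varphi$, used as a test function for nearby values of $s$, then gives a member of $\G$ touching the profile from above. In Section 4 we build a small trap with two exits, a thin tube and a cubic barrier, whose Dirichlet eigenvalue follows a prescribed member of $\G$. In Section 5 we let such traps accumulate at $p$. Section 6 proves Theorem \ref{finite}.

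The idea of modifying $m$ at ever smaller scales, each acting at larger values of $s$, comes from \cite{BXZZ}. Slow escape from a degenerate critical point that is not an extremum appears, in the language of subelliptic estimates, in work of Journ\'e and Tr\'epreau \cite{JT}. We also use Agmon-type decay and IMS localization (see \cite{S}), Kramers' computation of the flux over a barrier \cite{K}, and rescalings in the style of Fefferman and Phong \cite{FP}.

\section{Preliminaries}
The letters $C$ and $c_0$ denote large and small positive constants, and $X\asymp Y$ means $c_0Y\le X\le CY$. Put $V=2sm$. Then
\begin{equation}\label{var}
\lambda(s)=\min_{\phi\in H^1(\Omega)\setminus\{0\}}\frac{\int(|\nabla\phi|^2+c\phi^2)e^V}{\int\phi^2e^V},
\end{equation}
so $\min c\le\lambda(s)\le\max c$. For open $U\subset\Omega$, let $\lD(s;U)\ge\lambda(s)$ be the infimum of this quotient over $C_c^\infty(U)$. Let $\kappa(V;U)$ be its value for $c=0$, which makes sense for any smooth $V$. A fixed cutoff function shows that
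\begin{equation}\label{well}
\lim_{s\to+\infty}\kappa(2sm;U)=0\quad\text{if }\max_{\bar U}m>\max_{\partial U}m .
\end{equation}
Substituting $\phi=e^{-V/2}w$ and integrating by parts gives, for any unit vector $\mathbf e$,
\begin{equation}\label{witten}
\kappa(V;U)\ge\inf_U\Big(\tfrac14(\partial_{\mathbf e}V)^2+\tfrac12\partial_{\mathbf e}^2V\Big).
\end{equation}
If $\omega>0$ on an interval $J$ and $f(x_0)=0$, the Cauchy--Schwarz inequality gives Hardy's inequality
\begin{equation}\label{hardy}
\int_J\omega f^2\le\bigg(\int_J\Big|\int_{x_0}^x\frac{\omega(x)}{\omega(x')}\,dx'\Big|\,dx\bigg)\int_J\omega f'^2 .
\end{equation}
The constant is at most $|J|^2$ if $\omega$ does not increase away from $x_0$.

Assume (H). Let $\varphi>0$ be the principal eigenfunction, normalized so that $u=e^{V/2}\varphi$ has $\int u^2=1$. In this section and the next, $L=\log s$. Testing \eqref{eq} with $\zeta^2\varphi$ gives
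\begin{equation}\label{id}
\int|\nabla(\zeta\varphi)|^2e^V=\int\big(|\nabla\zeta|^2+(\lambda-c)\zeta^2\big)u^2 .
\end{equation}
The Harnack inequality and gradient estimates at scale $1/s$ give
\begin{equation}\label{rough}
|\nabla\log\varphi|+|\nabla\log u|\le Cs\quad\text{on }\bar\Omega .
\end{equation}
Let $\Sigma=\{\nabla m=0,\ D^2m\le0\}$, a nonempty compact subset of $\Omega$.

\begin{lemma}\label{agmon}
Fix $N>0$ and let $G_N=\{u\ge s^{-N}\}$. For large $s$, the set $G_N$ lies in any given neighbourhood of $\Sigma$. Moreover, for some $R_0>0$,
\begin{equation}\label{NE}
\kappa(V;B_R(x))\le CL^2R^{-2}\qquad(x\in G_N,\ 0<R\le R_0).
\end{equation}
\end{lemma}
\begin{proof}
By (H) and integration by parts, the left side of \eqref{id} is at least $\int(s^2|\nabla m|^2+s\Delta m)\zeta^2u^2$. So $\int\zeta^2u^2\le Cs^{-2}\int|\nabla\zeta|^2u^2$ when $\zeta$ vanishes near the critical set. By iteration, the integral of $u^2$ outside a neighbourhood of that set decays faster than any power of $s$. On the other hand, \eqref{rough} gives
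\begin{equation}\label{ballmass}
\int_{\Omega\cap B_{1/s}(x)}u^2\ge c_0s^{-2N-d}\qquad(x\in G_N).
\end{equation}
Thus $G_N$ approaches the critical set and stays away from $\partial\Omega$.

For $R\le2/s$, \eqref{NE} holds because $|\nabla V|\le Cs$. Otherwise let $J=\lceil(2N+d+1)L\rceil$, and apply \eqref{id} to cutoffs between consecutive balls of radii $R/2+jR/(2J)$, $0\le j\le J$. If $\kappa(V;B_R(x))\ge\max c-\min c+e(2J/R)^2$, the integral of $u^2$ drops by a factor $e$ at each step inward. Then $\int_{B_{R/2}(x)}u^2\le e^{-J}$, contrary to \eqref{ballmass}. This proves \eqref{NE}. Finally, \eqref{NE} and \eqref{witten} keep $G_N$ away from any point where $D^2m$ has a positive eigenvalue.
\end{proof}

\begin{lemma}\label{local}
If disjoint open sets $U_1,\dots,U_k\subset\Omega$ cover $\Sigma$, then $\lambda(s)=\min_i\lD(s;U_i)+o(1)$.
\end{lemma}
\begin{proof}
Sum \eqref{id} over cutoffs $\zeta_i\in C_c^\infty(U_i)$ equal to $1$ near $\Sigma\cap U_i$. By Lemma \ref{agmon}, $\sum\int\zeta_i^2u^2\to1$ and $\int|\nabla\zeta_i|^2u^2\to0$.
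\end{proof}

\begin{lemma}\label{extend}
Let $p\ne q$ be points of $\Omega$. Let $m_*$ be smooth near $p$, with no critical point in a punctured neighbourhood of $p$. There is an $m$ satisfying (H) and equal to $m_*$ near $p$, whose critical points other than $p$ are finite in number and non-degenerate, with $q$ the only local maximum among them.
\end{lemma}
\begin{proof}
Take $r$ small and a cutoff $\chi\in C_c^\infty(B_{3r}(p))$ equal to $1$ on $B_{2r}(p)$. On $B_{3r}(p)$ consider $\chi m_*+K\beta(|x-p|)$, where $\beta(t)=e^{-1/(t-r)}$ for $t>r$ and $\beta=0$ otherwise. As $K\to\infty$, its critical points in the shell $r\le|x-p|\le3r$ approach $\partial B_r(p)$. At these points $K\beta'=|\nabla m_*|\ge c_0$, so $K\beta''\to\infty$ and the Hessian has a positive eigenvalue. Fix $K$ large. A small perturbation inside the shell makes the critical points there non-degenerate and preserves this property.

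On $B_r(q)$ take $K'-|x-q|^2$ with $K'$ large. The rest of $\bar\Omega$ is a connected cobordism from $\partial\Omega\cup\partial B_{3r}(p)$ to $\partial B_r(q)$. A connected cobordism with nonempty upper boundary carries a Morse function without interior local maxima \cite[Theorems 2.5 and 8.1]{M}. Glue it to the two pieces along collars.
\end{proof}

\section{Restrictions on the principal eigenvalue under (H)}
\begin{definition}
A bounded function $f$ on $[0,\infty)$ has property (E) if every sequence $\tau_n\to\infty$ has a subsequence for which some $g\in\G$ satisfies
\[
f(\tau_n)\to g(0),\qquad \limsup_{n\to\infty}f(\tau_n+t_n)\le g(t)\quad\text{whenever }t_n\to t\in\R .
\]
\end{definition}
The sets $\{g\in\G:g(0)\le K\}$ are compact for locally uniform convergence. Hence bounded envelopes have property (E), and a diagonal argument shows that (E) passes to uniform limits.

\begin{theorem}\label{nec}
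Assume (H), and let $p$ minimize $c$ on $\Sigma$. Then the function $f$ defined by $f(\tau(s))=\lambda(s)-c(p)$ has property (E).
\end{theorem}

Both $\lambda(s)$ and $\min_\Sigma c$ are $1$-Lipschitz in $c$ for the uniform norm. We may therefore assume in this section that $c$ is smooth. The first lemma explains the exponent $1/3$.

\begin{lemma}[Lower bound]\label{low}
For each $\delta>0$,
\[
\lim_{s\to+\infty}\int_{\{s^{-3}\le u^2\le s^{-1/3-\delta}\}}|\nabla\log\varphi|^2u^2=0 .
\]
\end{lemma}
\begin{proof}
Extend $m$ smoothly to $\R^d$. Put $G=G_{3/2}$, $\psi=\log\varphi$ and
\[
\theta(x)^{-1}=s^{1/6}+\sum_{j=3}^5|D^jV(x)|^{1/j}.
\]
By Taylor's formula, $|D^jV|\le C\theta(x)^{-j}$ on $B_{\theta(x)}(x)$ for $3\le j\le6$. It follows that $\theta\asymp\theta(x)$ on this ball. Compare \eqref{witten} with \eqref{NE}, first for $R=\theta$ and then for $R^{-1}=\theta^{-1}+|D^2V|^{1/2}$. For $x\in G$ we get
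\begin{equation}\label{constraints}
D^2V\le CL^2\theta(x)^{-2}\ \text{ on }B_{\theta(x)}(x),\qquad
|\nabla V(x)|\le CL\big(\theta(x)^{-1}+|D^2V(x)|^{1/2}\big).
\end{equation}

\textbf{Estimate of $\nabla\psi$:} Let $\mathcal L=u^{-2}\operatorname{div}(u^2\nabla\,\cdot\,)$. The equation gives
\[
\mathcal L\psi=|\nabla\psi|^2+c-\lambda,\qquad
\tfrac12\mathcal L|\nabla\psi|^2=|D^2\psi|^2-D^2V(\nabla\psi,\nabla\psi)+\nabla c\cdot\nabla\psi .
\]
Fix $x\in G$, and put $r=\theta(x)/L$ and $H=1+r^2|\nabla\psi|^2$. On $B_r(x)$ we have $r^2\mathcal L\psi\ge H-C$ and $r^2\mathcal LH\ge-CH$. Test these inequalities with $\zeta^2H^ku^2$ and $\zeta^2H^{k-1}u^2$ respectively, where $k\ge2$ and $\zeta\in C_c^\infty(B_r(x))$. This yields
\[
\int\zeta^2H^{k+1}u^2\le C\int\big(\zeta^2H^k+r^2|\nabla(\zeta H^{k/2})|^2\big)u^2\le C_k\int(\zeta^2+r^2|\nabla\zeta|^2)H^ku^2 .
\]
Take $\zeta=\chi^{k+1}$, with $\chi$ a standard cutoff. Then $\int(\chi^2H)^{k+1}u^2\le C_k\int(\chi^2H)^ku^2$, and H\"older's inequality gives $\int_{B_{r/2}(x)}H^{k+1}u^2\le C_k$. The set $G$ is covered by $O(s^d)$ such half balls, and $k$ is arbitrary. Hence
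\begin{equation}\label{grad}
|\nabla\psi|^2\le s^{\delta/2}\theta^{-2}\quad\text{on }G,
\end{equation}
except on a set over which the integral of $|\nabla\psi|^2u^2$ tends to zero.

\textbf{Estimate of $\theta$:} We claim that
\begin{equation}\label{meas}
|G\cap\{r\le\theta\le2r\}|\le CLr^2s^{1/3}.
\end{equation}
This is trivial if $r\ge c_0s^{-1/6}$. Otherwise each point of the set has $|D^jV|\ge c_0r^{-j}$ for some $j\in\{3,4,5\}$; in particular $sr^j\ge c_0$. By compactness there is a fixed finite set of directions, one of which satisfies both $|\partial_{\mathbf e}^jV|\ge c_0|D^jV|$ and $|\partial_{\mathbf e}^2V|\ge c_0|D^2V|$ at that point. Fix $j$ and $\mathbf e$, and let $v$ be the restriction of $V$ to a line parallel to $\mathbf e$. By \eqref{constraints}, it suffices to measure the points of a bounded segment where
\[
|v^{(j)}|\ge c_0r^{-j},\qquad |v'|\le CL\big(r^{-1}+|v''|^{1/2}\big).
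\]
On intervals whose length is a small multiple of $(sr^j)^{-1/(6-j)}$, the function $v^{(j)}$ is within $c_0r^{-j}/4$ of a polynomial of degree at most two. So these points are covered by $C(sr^j)^{1/(6-j)}$ intervals on which $|v^{(j)}|\ge c_0r^{-j}/2$.

Consider one such interval. We use van der Corput's sublevel estimate: if $|f^{(k)}|\ge1$ on an interval, then $|\{|f|\le\eta\}|\le C_k\eta^{1/k}$ there. Applied to $v'$, it shows that the points with $|v''|\le r^{-2}$ have measure at most $CLr$. The set where $4^i\le r^2|v''|\le4^{i+1}$ has boundedly many components, and its points with $|v'|\le CL2^i/r$ have measure at most $CL2^{-i}r$. Summing over $i\ge0$ and over the intervals, we obtain the bound $CLr(sr^j)^{1/(6-j)}$. Since $j\ge3$ and $r\le s^{-1/6}$, this is at most $CLr^2s^{1/3}$. Fubini's theorem gives \eqref{meas}.

There are $O(L)$ relevant dyadic values of $r$, so $\int_G\theta^{-2}\le CL^2s^{1/3}$. With \eqref{grad}, the integral in the lemma is at most $CL^2s^{-\delta/2}+o(1)$.
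\end{proof}

For the upper bound on $u$ we need a geometric fact: a peak of $m$ at the end of a long, nearly level ridge cannot have small volume. Given $s=s_n\to\infty$, write $X\lessapprox Y$ if, for each $\delta>0$, $|X|\le s^\delta Y$ for large $n$. Call $X$ \emph{power small} if $|X|\le s^{-\delta}$ for some $\delta>0$ and all large $n$. We usually omit the index $n$.

\begin{lemma}\label{peak}
Let $B\subset\R^k$, $k\ge1$, be a ball centred at $0$. Let $m=m_n$ be bounded in $C^\infty(\bar B)$, with a local maximum $m(0)=0$, and let $\ve=\ve_n\in[s^{-2},1]$. Suppose that, uniformly for $x$ on a path from $0$ to $\partial(\frac12B)$ and for $B_R(x)\subset B$,
\begin{equation}\label{path}
m(x)\lessapprox\ve,\qquad\kappa(m/\ve;B_R(x))\lessapprox R^{-2}.
\end{equation}
Then the component $\Pi$ of $\{m>-k\ve\}$ containing $0$ satisfies $\ve^{(k-1)/2}\lessapprox|\Pi|$.
\end{lemma}
\begin{proof}
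We may pass to subsequences freely. Since $\Pi$ contains a ball of radius $c_0\ve$, we may assume that $\ve$ is power small, and do so again after each rescaling. As in \eqref{constraints}, it follows from \eqref{witten} and \eqref{path} that on the path
\begin{equation}\label{crit}
|\nabla m|\lessapprox\ve^{1/2}|D^2m|^{1/2}+\ve^{2/3}.
\end{equation}

We use two standard facts. First, suppose that a sequence bounded in $C^\infty$ is $\lessapprox\ve$ on a fixed interval. Then so is each derivative, by interpolation. By Taylor's formula this persists within a power small distance of the interval. Second, a rapidly convergent subsequence of $m_n$ lies, together with its limit, in a smooth one-parameter family \cite[\S2.8]{KM}. Normal forms with parameters therefore hold on a fixed neighbourhood, with uniformly smooth changes of coordinates. Such changes preserve \eqref{path}.

We argue by induction on $k$. For $k=1$, the first fact gives $m'\lessapprox\ve$ on a fixed interval with endpoint $0$, and the claim follows.

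\textbf{Step 1:} (Rescaling.) For $k\ge3$ put $j=3$ and $\rho=\max\{\ve^{1/3},|D^2m(0)|\}$. For $k=2$ put $j=4$ and $\rho=\max\{\ve^{1/4},|D^2m(0)|^{1/2},|D^3m(0)|\}$. Replace $\rho$ by $1$ if it exceeds $1$. The pair $(\rho^{-j}m(\rho\,\cdot),\rho^{-j}\ve)$ satisfies the hypotheses. The conclusion for it implies that for $(m,\ve)$, because $k\le j(k-1)/2$. So we may assume that $|D^2m(0)|\ge c_0$, or that $k=2$, $D^2m(0)\to0$ and $|D^3m(0)|\ge c_0$.

\textbf{Step 2:} (The quadratic case.) Let $|D^2m(0)|\ge c_0$. The Morse lemma with parameters gives coordinates $(x',z)\in\R^{k-1}\times\R$ in which $m=\tilde m(x')-z^2$. By \eqref{crit}, $z\lessapprox\ve^{1/2}$ on the path. Hence its projection leaves a fixed ball, and $\tilde m\lessapprox\ve$ along the projection. Discarding the $z$-derivative in the Rayleigh quotient shows that
\[
\kappa(\tilde m/\ve;B_R(x'))\le\kappa(m/\ve;B_R(x',z)).
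\]
So the induction hypothesis applies to $\tilde m$ and its component $\tilde\Pi$. Since $\Pi\supset\tilde\Pi\times\{z^2<\ve\}$, the claim follows.

\textbf{Step 3:} (The cubic case.) After a rotation, $m_{yyy}(0)\ge c_0$. The normal form for unfoldings of $y^3$ \cite[Theorem 7.5.13]{H} gives coordinates in which
\[
m=y^3-3a(x)y+b(x).
\]
The local maximum is now at $(0,-\sqrt{a_0})$, where $a_0=a(0)>0$. Let
\[
\rho=\min\Big\{1,\ \max_{i\le3,\ j\le5}\big\{\ve^{1/6},\ |a^{(i)}(0)|^{1/(4-i)},\ |b^{(j)}(0)|^{1/(6-j)}\big\}\Big\}.
\]
We will divide $(x,y,a,b,m,\ve)$ by $(\rho,\rho^2,\rho^4,\rho^6,\rho^6,\rho^6)$. This preserves the ratio of areas to $\ve^{1/2}$ and keeps $a,b$ bounded in $C^\infty$. As before, we may assume that $\ve/\rho^6$ is power small.

Since $m\to0$ on the path, the path leaves a suitable fixed narrow rectangle through one of its vertical sides, say $x=c_0$. While $|x|\le c_0\rho$, the bound $|m|\le\rho^6$ gives $|y|\le C\rho^2$, and so $|D^2m|\le C\rho^2$. Then \eqref{crit} gives $y^2-a\lessapprox\ve^{1/2}\rho$. After rescaling, for each $x\in[0,c_0]$ there is thus a bounded $y$ such that $m\lessapprox\ve$ and $\eta:=a-y^2\lessapprox\ve^{1/2}$. From $b=m+2y^3+3\eta y$ we find
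\begin{equation}\label{disc}
\mathsf D:=b^2-4a^3=O(|m|)-3\eta^2y^2-4\eta^3\lessapprox\ve\quad\text{on }[0,c_0].
\end{equation}
The same bound holds for the derivatives of $\mathsf D$. The limits of $a$ and $b$ satisfy $b_\infty^2=4a_\infty^3$ on this interval. By the choice of $\rho$, either $a_\infty$ has order at most $3$ at $0$, or $b_\infty$ has order at most $5$. Hence $a_\infty$ has order $0$ or $2$, with positive leading coefficient.

Where $a>0$, let $\mathsf R=b+2a^{3/2}$ be the value of $m$ on the ridge $y=-\sqrt a$. Then $\mathsf R(0)=\mathsf R'(0)=0$. It suffices to find, for each small $\delta>0$, an interval with endpoint $0$ and length at least $c_0s^{-4\delta}$ on which $a>0$ and $\mathsf R\ge-\ve$. Indeed, $\Pi$ contains the strip $|y+\sqrt a|\le c_0\ve^{1/2}$ over such an interval.

If $1\lessapprox a_0$, then $\mathsf R=\mathsf D/(b-2a^{3/2})$ has derivative $\lessapprox\ve$ on $[0,c_0a_0^{3/2}]$, and we are done.

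Otherwise we may assume that $a_0$ is power small. Then so are $b(0)=-2a_0^{3/2}$ and $b'(0)=-3a'(0)\sqrt{a_0}$. Since $\mathsf D'''(0)=-24a'(0)^3+O(\sqrt{a_0})$, so is $a'(0)$. As $a_\infty$ now has order $2$, a uniformly smooth change of variable gives $a=\xi^2+\beta$. Both the constant $\beta$ and the position $\xi_0$ of the maximum are power small.

Put $r=s^{-\delta}$ with $\delta$ small. Let $b_N$ be the Taylor polynomial of $b$ at $\xi=0$, of a fixed degree $N\ge6$ with $r^{N-1}\le\ve$. By \eqref{disc}, $b_N^2-4a^3\lessapprox\ve$ on the complex circle $|\xi|=r$. Hence on this circle, with a fixed sign,
\[
b_N=\pm2\xi^3(1+\beta/\xi^2)^{3/2}+O(\ve r^{-4}).
\]
The polynomial part of the Laurent series of $2\xi^3(1+\beta/\xi^2)^{3/2}$ is $2\xi^3+3\beta\xi$. Cauchy's formula therefore gives $b''=\pm12\xi+O(\ve r^{-6})$ on $[-r/2,r/2]$. At the points of this interval where $a>0$,
\[
\mathsf R''=\frac{6(\sqrt a\pm\xi)^2}{\sqrt a}+O(\ve r^{-6})\ge-C\ve r^{-6}.
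\]
Take the interval of length $r^4$ that starts at $\xi_0$ and points away from $\xi=0$. On it $a\ge a_0>0$ and $\mathsf R\ge-\ve$, as required.
\end{proof}

\begin{lemma}[Upper bound]\label{up}
If $s_n\to\infty$ and $\lim_n\lambda(s_n)<\limsup_{s\to+\infty}\lambda(s)$, then $\max u^2\lessapprox s^A$ along $s=s_n$.
\end{lemma}
\begin{proof}
Let $x_0$ maximize $u$, and let $u_0,\varphi_0,V_0$ be the values at $x_0$. Suppose that along a subsequence $u_0^2\ge s^{A+\delta}$ and $x_0\to x_\infty\in\Sigma$. Put $h=s^{-1/2}$. Since
\[
\Delta u=\big(\tfrac14|\nabla V|^2+\tfrac12\Delta V+c-\lambda\big)u,
\]
we have $|\nabla V(x_0)|\le C/h$. By the Harnack inequality, $\varphi\asymp\varphi_0$ and $u\asymp u_0$ on $B_{2h}(x_0)$.

\textbf{Step 1:} (A small peak.) Let $\Pi$ be the component of $\{V>V_0-d\}\cap B_{R_0}(x_0)$ containing $x_0$. For $x\in\Pi$ put
\[
x^*=x+h\nabla V(x)\big(h^{-2}+|\nabla V(x)|^2\big)^{-1/2}.
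\]
Since $h^2|D^2V|\le C$, we have $V\ge V(x)-C$ on $B_{h/2}(x^*)$. In a grid of mesh $h/(8\sqrt d)$, let $\mathcal Q_x$ be a cube containing $x^*$. The map $x\mapsto x^*$ is continuous. So $\mathcal Q_x$ is joined to $\mathcal Q_{x_0}$ by a chain of distinct cubes, consecutive ones sharing a face, on which $V\ge V_0-C$. The $L^1$ Poincar\'e inequality along the chain shows that the means of $\varphi^2$ over $\mathcal Q_x$ and $\mathcal Q_{x_0}$ differ by at most
\[
Ch^{1-d}e^{-V_0}\int|\nabla(\varphi^2)|e^V\le Cs^Ae^{-V_0}=o(\varphi_0^2).
\]
The mean of $u^2$ over $\mathcal Q_x$ is thus at least $c_0e^{V(x)-V_0}u_0^2$. It follows that $V\le V_0+C$ on $\Pi$, and that there are at most $Ch^{-d}u_0^{-2}$ different cubes $\mathcal Q_x$. Consequently
\begin{equation}\label{smallpeak}
|\Pi|\le Cu_0^{-2}\le Cs^{-A-\delta},\qquad\operatorname{diam}\Pi\le Ch^{1-d}u_0^{-2}\to0 .
\end{equation}
Also $|\nabla V|\le C/h$ on $\Pi$. Otherwise a step of length $h$ along the gradient would stay in $\Pi$ and violate $V\le V_0+C$. The Harnack inequality now gives $u\ge c_0u_0$ on $\Pi$.

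We have $V=V_0-d$ on $\partial\Pi$. Apply \eqref{well} to $\Pi$ for fixed $n$, and then let $n\to\infty$. This gives $\limsup_{s\to+\infty}\lambda(s)\le c(x_\infty)$. After decreasing $R_0$, we therefore have $c-\lambda(s_n)\ge c_0$ on $B_{R_0}(x_0)$.

\textbf{Step 2:} (A long ridge.) Let $N=d+4$, and let $K$ be the component of $\{\varphi>\varphi_0/2,\ V>V_0-NL\}$ containing $x_0$. Suppose that $K\subset B_{3R_0/4}(x_0)$. Test \eqref{eq} with
\[
\mathbf 1_K\min\{\varphi-\varphi_0/2,\varphi_0\}\min\{V-V_0+NL,1\},
\]
and drop the nonnegative term containing $|\nabla\varphi|^2$. We obtain
\[
c_0u_0^2h^d\le Cs\varphi_0\int_{\{V\le V_0-NL+1\}}|\nabla\varphi|e^V\le Cu_0s^{1-N/2},
\]
which is impossible. So $K$ leaves that ball.

On $K$ we have $u^2\ge u_0^2s^{-N}/4$, and $V\le V_0+\log4$ because $u\le u_0$. Thus \eqref{NE} and $|V-V_0|\le CL$ hold on the connected open set $K\cup\Pi$. Apply Lemma \ref{peak}, with $\ve=1/(2s)$, at a maximum point of $m$ in $\Pi$. The component in that lemma is contained in $\Pi$. Hence $s^{-A}\lessapprox|\Pi|$, contrary to \eqref{smallpeak}.
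\end{proof}

\noindent\textbf{Proof of Theorem \ref{nec}:}
Let $\tau_n=\tau(s_n)$, and assume that $f(\tau_n)$ converges. The limit is nonnegative by Lemma \ref{agmon}. If it equals $\limsup_{\tau\to\infty}f(\tau)$, a constant $g$ will do. Otherwise Lemma \ref{up} applies.

Let $t_n\to t$ and define $\eta$ by $\tau((1+\eta)s_n)=\tau_n+t_n$, so that $\eta L\to t$. The test function $\varphi^{1+\eta}$ in \eqref{var} gives
\begin{equation}\label{power}
f(\tau_n+t_n)\le\frac{\int\big((1+\eta)^2|\nabla\log\varphi|^2+c-c(p)\big)u^{2+2\eta}}{\int u^{2+2\eta}} .
\end{equation}
Put $a=L^{-1}\log u^2$. By \eqref{rough}, the set $\{a<-3\}$ contributes $o(1)$ to both integrals. On its complement we have, uniformly,
\[
a\le A+o(1),\qquad u^{2\eta}=e^{ta}+o(1),\qquad c-c(p)\ge-o(1).
\]
Restrict the measures $u^2dx$ and $(|\nabla\log\varphi|^2+c-c(p))u^2dx$ to this complement and push them forward by $a$. Along a subsequence independent of $t_n$, they converge weakly to nonnegative measures $\nu_0$ and $\nu_1$.

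As $\Omega$ is bounded, $\nu_0$ is a probability measure on $[0,A]$. By Lemma \ref{low}, $\nu_1$ is carried by $[-\frac13,A]$, and its mass is $\lim f(\tau_n)$. The right side of \eqref{power} tends to $\int e^{ta}d\nu_1/\int e^{ta}d\nu_0$. By convexity and Jensen's inequality this is at most $g(t)$, where
\[
\alpha=\int a\,d\nu_0,\qquad P=\int\frac{a+1/3}{A+1/3}\,d\nu_1,\qquad Q=\int\frac{A-a}{A+1/3}\,d\nu_1 .
\]
Since $g(0)=P+Q=\lim f(\tau_n)$, the proof is complete.\qed

\section{Limit of the principal eigenvalue for a single trap}
Let $\G_0\subset\G$ consist of the functions with $P,Q>0$ and $\alpha\in(0,A)\setminus\{\frac13\}$. They tend to $+\infty$ at both ends of $\R$. Fix $g\in\G_0$. We write points as $(x,y,z)\in\R\times\R\times\R^{d-2}$; the variable $z$ is absent if $d=2$. For a large parameter $\sigma$, put
\[
L=\log\sigma,\qquad\ell=e^{-\sqrt L},\qquad\rho=\ell^4,\qquad\epsilon=e^{-L^{3/4}},\qquad X=3\ell+2\ell^2 .
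\]
Then $\sigma^{-\delta}\ll\epsilon\ll\rho^N$ for all fixed $\delta,N>0$.

Divide $[0,X]$ into three intervals of length $\ell$ and two gaps of length $\ell^2$. From left to right, the intervals are called $I_1,I_2,I_3$ if $\alpha<\frac13$, and $I_2,I_1,I_3$ if $\alpha>\frac13$. The mass will sit over $I_1$. It will escape sideways across a cubic barrier over $I_2$, and forward through a thin tube over $I_3$. Define positive functions $\omega_0,a,\mu,D$ of $x$, starting from the values
\[
\begin{array}{c|cccc}
&\omega_0&a&\mu&D\\\hline
I_1\ (\alpha<\frac13)&1/\ell&\sigma^{2\alpha}&1/\epsilon&\log(aL)\\
I_2&1&\sigma^{2/3}\epsilon^4&1/\epsilon&\log\big(a\ell/(\pi Q)\big)\\
I_3&P\ell&\sigma\epsilon^7&\sigma\epsilon^7&\sigma\epsilon^9
\end{array}
\]
To the right of $I_2$, let $(\log a,\log\mu,\log D)$ be the convex combination of its values on $I_2$ and $I_3$ with weights $1-\vartheta(x)$ and $\vartheta(x)$. Here $\vartheta=0$ on $I_2$ and $\vartheta=1$ on $I_3$. If $\alpha>\frac13$, put $\vartheta=(\alpha-\frac13)/(A-\frac13)$ and $\omega_0=1/\ell$ on $I_1$.

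Across a gap to the right of $I_2$ we interpolate $(\log\omega_0,\vartheta)$. Across a gap to its left we interpolate $(\log\omega_0,\log a,\log\mu,D)$. In both cases we use one fixed smooth nondecreasing step function, rescaled to the gap. Outside $[0,X]$ all functions are extended by constants. Set
\[
\gamma=\Big(\frac{4a^3}{27D}\Big)^{1/2},\qquad y_*=\Big(\frac{3D}a\Big)^{1/2},\qquad b=\log\omega_0+\frac12\log\frac a\pi+\frac{d-2}2\log\frac\mu\pi .
\]
The cubic below has a ridge at $0$ and a valley of depth $D$ at $y_*$:
\begin{equation}\label{cubic}
-ay^2+\gamma y^3=-D+a(y-y_*)^2+\gamma(y-y_*)^3 .
\end{equation}
For large $\sigma$, the following facts are read off from the definitions.
\begin{itemize}
\item $b$ is nondecreasing, and $b/L$ tends to $\alpha,\frac13,A$ on $I_1,I_2,I_3$ respectively.
\item $D\ge c_0L$, $y_*\le2\epsilon$, and $a,\gamma,\mu\le\sigma\epsilon^6$.
\item $a,\gamma,\mu$ are nondecreasing from $I_2$ onward.
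\item For $k\ge1$, the $k$th derivatives of $b,\log a,\log\gamma,\log\mu$ are $O((L\ell^{-2})^k)$.
\end{itemize}

Fix a smooth $\Psi$ with $\Psi=0$ on $(-\infty,1]$, $\Psi'>0$ on $(1,5)$ and $\Psi=1$ on $[5,\infty)$. Let $\zeta(x)$ be a standard cutoff, equal to $1$ on $[-3\rho,X+3\rho]$ and supported in $(-4\rho,X+4\rho)$. On $\R\times[-1,1]^{d-1}$ define
\begin{align*}
\Xi&=(1+x)\Psi(y/\rho)-(1-x)\Big(\Psi(-y/\rho)+\sum_i\Psi(|z_i|/\rho)\Big),\\
M&=\epsilon\Big(1+\Psi\Big(\frac{x-X}\rho\Big)-\Psi\Big(\frac{-x}\rho\Big)\Big)+\zeta\Big(\frac{b-ay^2+\gamma y^3-\mu|z|^2}{2\sigma}+\epsilon^2\Xi\Big).
\end{align*}
Then $M=0$ for $x\le-5\rho$ and $M=2\epsilon$ for $x\ge X+5\rho$. Let $R_j=(-j\rho,X+j\rho)\times(-j\rho,j\rho)^{d-1}$ for $j=2,3$. Comparing the sizes $\epsilon$, $\epsilon^2$ and $\epsilon^6$ of the three parts of $M$, we get
\begin{equation}\label{slope}
\|M\|_{C^k}\le C_k\epsilon\rho^{-k},\qquad
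\partial_xM\ge\begin{cases}-\epsilon^5&\text{in }R_2,\\ c_0\epsilon^2&\text{in }R_3\setminus R_2,\\0&\text{elsewhere.}\end{cases}
\end{equation}
The constants in \eqref{slope} do not depend on $g$, once $\sigma$ is large in terms of $g$.

\begin{theorem}\label{trap}
For each $K>0$,
\[
\lim_{\sigma\to+\infty}\ \sup_{s\ge1}\big|\min\{K,\kappa(2sM;R_3)\}-\min\{K,g(\tau(s)-\tau(\sigma))\}\big|=0 .
\]
\end{theorem}

Put $r=s/\sigma$ and $t=(r-1)L$. We consider sequences with $\sigma\to\infty$ and $t\to t_*\in[-\infty,\infty]$. On $R_3$, after subtracting a constant,
\[
V=2sM=h(x)+rb(x)+v(x,y)-\sum_i\tilde v(x,z_i).
\]
Here $h$ is nondecreasing and vanishes on $[0,X]$. For $|y|,|z_i|\le\rho$ we have $v=r(-ay^2+\gamma y^3)$ and $\tilde v=r\mu z_i^2$. The function $v$ increases for $y<0$, decreases on $(0,y_*)$ and increases for $y>y_*$, while $\tilde v$ increases with $|z_i|$. With transverse variables restricted to $(-3\rho,3\rho)$, define functions of $x$ by
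\[
Z=\int e^{v(x,-|y|)}dy,\quad Z^+=\int_{y<y_*}e^vdy,\quad Y=\int_{y>0}e^{-v}dy,\quad\omega=\iint e^{V(x,-|y|,z)}dy\,dz .
\]
Let $w=\min\{\rho,(ra)^{-1/2},(r\gamma)^{-1/3}\}$ and $\tilde w=\min\{\rho,(r\mu)^{-1/2}\}$. Using \eqref{cubic} and $\gamma y_*=2a/3$, we find for all $r>0$
\begin{equation}\label{allr}
Z\asymp Z^+\asymp w,\qquad Y\le Ce^{rD}w,\qquad\omega\asymp e^{h+rb}w\tilde w^{d-2}.
\end{equation}
If $r\ge1/L$, then $rD\ge c_0$, and so
\begin{equation}\label{larger}
w\asymp(ra)^{-1/2},\qquad\omega\asymp r^{-A}\omega_0e^{h+tb/L}.
\end{equation}
If $t$ is bounded, Laplace's method gives, uniformly in $x$,
\begin{equation}\label{laplace}
Z^+\sim Z\sim\sqrt{\pi/a},\qquad YZ\sim\pi e^{rD}/a,\qquad\omega\sim\omega_0e^{h+tb/L}.
\end{equation}

\begin{lemma}[Upper bound]\label{trapup}
If $t_*\in\R$, then $\limsup\kappa(V;R_3)\le g(t_*)$.
\end{lemma}
\begin{proof}
Given $\delta>0$, choose a smooth $\Phi$ decreasing from $1$ to $0$, with $\Phi'$ compactly supported and $\int\Phi'(\eta)^2e^{\eta^2}d\eta\le(1+\delta)/\sqrt\pi$. Let $f(x)$ equal $1$ to the left of $I_3$, equal $0$ to its right, and be affine on $I_3$. Use the test function
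\[
\phi=f(x)\,\Phi\big(\sqrt a\,(y-y_*)\big),
\]
cut off in $R_3\setminus R_2$. The cutoff has a negligible effect, since $V\le CL-c_0\sigma\epsilon^2$ on the support of $\phi$ in that region. By \eqref{laplace},
\[
\int\phi^2e^V\ge(1-o(1))\int_{I_1}\omega\to e^{\alpha t_*}.
\]
The energy coming from $f'$ is $(1+o(1))\ell^{-2}\int_{I_3}\omega\to Pe^{At_*}$.

The $x$-derivative of the second factor of $\phi$ is $O(L\ell^{-2}\epsilon)=o(1)$ times its $y$-derivative. By \eqref{cubic}, the energy coming from this factor is at most $(1+\delta+o(1))\int k\,dx$, where $k=\omega ae^{-rD}/\pi$. On $I_2$ we have $b/L\to\frac13$ and $D/L\to\frac23$, so $\int_{I_2}k\to Qe^{-t_*/3}$.

To the right of $I_2$ we have $D\ge D|_{I_2}+c_0\vartheta L^2$, while $\log(\omega_0a)$ increases by at most $C\vartheta L$. Hence $k\le C\ell^{-1}e^{-c_0\vartheta L^2}$ there for $x\le X$. To the left of $I_2$ we have $k\le C/\ell$, and $k\le C/(\ell L)$ on $I_1$. The gaps and margins have length $O(\ell^2)$. So the integral of $k$ outside $I_2$ tends to zero on the support of $f$. Letting $\delta\to0$ finishes the proof.
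\end{proof}

\begin{lemma}[Lower bound]\label{traplow}
We have $\liminf\kappa(V;R_3)\ge g(t_*)$, where $g(\pm\infty)=+\infty$.
\end{lemma}
\begin{proof}
Let $\phi\in C_c^\infty(R_3)$ and $\E(x)=\iint|\nabla\phi|^2e^Vdy\,dz$, and assume that $\int\E=1$. We must show that $\int\phi^2e^V\le1/g(t_*)+o(1)$, uniformly in $\phi$.

\textbf{Reduction to one variable:} Let $W=-v(x,-|y|)+\sum_i\tilde v(x,z_i)\ge0$. Let $\pi_x$ be the probability measure proportional to $e^{-W}dy\,dz$, and put $f(x)=\int\phi\,d\pi_x$. Note that $\omega\,d\pi_x\le e^Vdy\,dz$. By \eqref{hardy}, each factor of $\pi_x$ has Poincar\'e constant at most $C\rho^2$, and hence so does $\pi_x$.

We have $|W_x|\le CL\ell^{-2}W$. As in \eqref{allr}, $\int W^2d\pi_x\le C\int e^{-W/2}/\int e^{-W}\le C$. Since $f'=\int\phi_xd\pi_x-\operatorname{Cov}_{\pi_x}(\phi,W_x)$ and $\rho L\ell^{-2}\to0$, it follows that
\begin{equation}\label{ra}
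\omega f'^2\le(1+o(1))\E .
\end{equation}
Fix $x$, and let $\bar\phi(y)$ be the mean of $\phi$ in the variables $z$ under $\pi_x$. Then $(\omega/Z)\int\bar\phi'^2e^v\le\E$. By \eqref{hardy} and the Cauchy--Schwarz inequality,
\[
Z|f-\bar\phi(0)|^2\le C\rho^2\int\bar\phi'^2e^v,\qquad\bar\phi(0)^2\le Y\int\bar\phi'^2e^v .
\]
Therefore
\begin{equation}\label{rb}
\omega f^2\le\big(\sqrt{YZ}+C\rho\big)^2\E .
\end{equation}
Apply \eqref{hardy} also to $\bar\phi-\bar\phi(0)$ on $\{y<y_*\}$, and to $\bar\phi$ on $(y_*,3\rho)$, where it vanishes at the right end. With the Poincar\'e inequality in $z$, this gives
\begin{equation}\label{rc}
\Big(\int\phi^2e^V\Big)^{1/2}\le\Big(\int\frac{Z^+}Z\,\omega f^2dx\Big)^{1/2}+C\rho .
\end{equation}
In view of \eqref{allr} and \eqref{laplace}, it remains to show that $\int\omega f^2\le1/g(t_*)+o(1)$.

The integrals of $\omega_0$ and $1/\omega_0$ over $(-3\rho,X+3\rho)$ are bounded. Outside $I_1$ and $I_3$ respectively, they are $O(\ell)$. Thus
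\begin{equation}\label{pairs}
\iint_{(x,x')\notin I_1\times I_3}\frac{\omega_0(x)}{\omega_0(x')}\,dx\,dx'\le C\ell,\qquad\iint_{I_1\times I_3}\frac{\omega_0(x)}{\omega_0(x')}\,dx\,dx'=\frac1P .
\end{equation}

\textbf{The case $t_*=+\infty$:} By \eqref{larger}, $\omega(x)/\omega(x')\le C\omega_0(x)/\omega_0(x')$ for $x<x'$. On $I_1\times I_3$ there is an additional factor $e^{-t(A-\alpha)/2}$. So \eqref{hardy}, based at the right endpoint, gives $\int\omega f^2\to0$.

\textbf{The case $t_*\in\R$:} Fix $x_0\in I_2$, and let $x_3$ be the left end of $I_3$. Apply \eqref{hardy} to $f-f(x_0)$ on $\{x<x_3\}$, and to $f$ on $\{x>x_3\}$. By \eqref{laplace} and \eqref{pairs},
\[
\Big(\int\omega f^2\Big)^{1/2}\le\big(e^{\alpha t_*/2}+o(1)\big)|f(x_0)|+o(1).
\]
Also $f=f(x_0)+O(\sqrt\ell)$ on $[0,x_3]$, because $\int_0^{x_3}\omega^{-1}\le C\ell$. Since $\int_{x>x_3}\omega^{-1}\to e^{-At_*}/P$, the inequalities \eqref{ra} and \eqref{rb} give
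\[
\int_{x>x_3}\E\ge\big(Pe^{At_*}-o(1)\big)f(x_3)^2,\qquad\int_{I_2}\E\ge\big(Qe^{-t_*/3}-o(1)\big)\min_{I_2}f^2 .
\]
The two regions are disjoint. Hence $f(x_0)^2\le(Pe^{At_*}+Qe^{-t_*/3})^{-1}+o(1)$, which is what we need.

\textbf{The case $t_*=-\infty$:} On $I_2$ and to its left, $c_0L\le D\le L$ and $e^D/a\le L$. If $r<1/L$, then $YZ\le C\rho^2$ there. If $r\ge1/L$, then $1/r\le C|t|$ and $YZ\le Cr^{-1}e^{tD/L}e^D/a$. In both cases \eqref{rb} gives
\begin{equation}\label{early}
\omega f^2\le C(\rho^2+\ell e^{t/2})\E\ \text{ on }I_2,\qquad\omega f^2\le C(\rho^2+Le^{c_0t})\E\ \text{ for }x\le\sup I_2 .
\end{equation}
Choose $x_0\in I_2$ with $\E(x_0)\le1/\ell$. Then $\omega(x_0)f(x_0)^2\le C(\ell+e^{t/2})$.

Let $x_0\le x'\le x\le X$. If $r\ge1/L$, then $\omega(x)/\omega(x')\le C\omega_0(x)/\omega_0(x')$ by \eqref{larger}. If $r<1/L$, this ratio is bounded by \eqref{allr}, since $rb$ is bounded and $w,\tilde w$ are nonincreasing. So \eqref{hardy} for $f-f(x_0)$, with \eqref{pairs}, gives $\int_{x_0}^X\omega f^2\to0$. On $\{x>X\}$, \eqref{hardy} based at the right endpoint bounds the integral by $C\rho^2$.

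It remains to treat $\{x<x_0\}$. If $|t|\ge L^{1/4}$, the second bound in \eqref{early} suffices. Otherwise \eqref{larger} gives $\omega(x)/\omega(x')\le Ce^{|t|/3}\omega_0(x)/\omega_0(x')$ for $x\le x'\le x_0$. Then \eqref{hardy} and \eqref{pairs} yield
\[
\int_{x<x_0}\omega f^2\le Ce^{|t|/3}\big(\ell+e^{-|t|/2}\big)\to0 .\qedhere
\]
\end{proof}

\noindent\textbf{Proof of Theorem \ref{trap}:}
We have $\tau(s)-\tau(\sigma)=(L+\frac12\log r)\log r$ and $\log r\ge-L$. So $t\to t_*$ implies $\tau(s)-\tau(\sigma)\to t_*$. The theorem follows from Lemmas \ref{trapup} and \ref{traplow} by passing to subsequences.\qed

\section{Proof of Theorem \ref{main}}
We first turn property (E) into a global statement.

\begin{lemma}\label{approx}
Let $f$ have property (E). For each $j\ge1$ there are a finite set $\G_j\subset\G_0$ and a number $T_j$ such that, for every $\tau\ge T_j$, some $g\in\G_j$ satisfies
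\begin{equation}\label{touch}
g(0)\le f(\tau)+1/j,\qquad g(\,\cdot-\tau)\ge f\ \text{ on }[0,\infty).
\end{equation}
\end{lemma}
\begin{proof}
Enumerate the members of $\G_0$ with rational parameters. If the lemma fails, there are $\tau_k\ge k$ for which none of the first $k$ members satisfies \eqref{touch}. Let $g_*$ be given by (E) along a subsequence.

Increase its parameters $P,Q$ slightly, and then move $\alpha$ by a much smaller amount. This gives a rational $g\in\G_0$ such that $g(0)<g_*(0)+1/j$, and $g>g_*$ on the compact set $\{g\le\sup f\}$. Indeed, if $\alpha<A$, this set stays bounded as $\alpha$ moves. If $\alpha=A$, it stays bounded below, and lowering $\alpha$ only increases $g$ on $[0,\infty)$.

If $g(t_k)<f(\tau_k+t_k)$ for infinitely many $k$, a limit point $t$ of $t_k$ lies in this compact set and satisfies $g(t)\le g_*(t)$. This is impossible. So $g$ satisfies \eqref{touch} at $\tau_k$ for large $k$, a contradiction.
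\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}:}

\textbf{Step 1:} (Approximation by an envelope.) Let $f$ have property (E). Choose increasing integers $N_j$ such that $|g(t)-g(0)|\le1/j$ for $g\in\G_j$ and $|t|\le1/N_j$. We may take the $T_j$ to be increasing integers with $T_j\ge N_j$, and as large as we like. List the points of the grids $[T_j,T_{j+1})\cap N_j^{-1}\mathbb Z$ as $\tau_1<\tau_2<\cdots$. Then $n\le2\tau_n^2$.

For $\tau_n\in[T_j,T_{j+1})$, let $g_n\in\G_j$ satisfy \eqref{touch} at $\tau_n$. Put $F_0=\inf_ng_n(\,\cdot-\tau_n)$. Using \eqref{touch} both at $\tau$ and at a neighbouring grid point, we get
\begin{equation}\label{env}
f(\tau)\le F_0(\tau)\le f(\tau)+4/j\qquad(T_j\le\tau<T_{j+1}).
\end{equation}

\textbf{Step 2:} ((1) implies (2).) Let $p$ minimize and $q$ maximize $c$ on $\Sigma$. The test function $1$ gives $\limsup\lambda(s)\le c(q)$, since $e^V/\int e^V$ concentrates on the maximum set of $m$. Apply Step 1 to the function of Theorem \ref{nec}. Then $F=\min\{F_0,c(q)-c(p)\}$ is the required envelope.

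\textbf{Step 3:} (Construction of the potential.) Assume (2). If $c(p)=c(q)$, then $F=0$. In this case Lemma \ref{extend}, with a nonconstant linear germ at any point other than $q$, gives a potential with $\Sigma=\{q\}$, and $\lambda(s)\to c(q)$.

Now let $c(p)<c(q)$ and $p=0$. Put $K=\max c-\min c+1$. Lemma \ref{extend} gives a Morse function $m_0$ satisfying (H), with only local maximum $q$, and equal to $x$ near $0$. Choose $\delta<1/4$ such that $8K\delta^2\le1$ and $m_0=x$ near the closure of $U=(-\delta,\delta)^d$.

Apply Step 1 to $f=F$. Let $M_n$ be the function of Section 4 for $g_n$ and $\tau(\sigma_n)=\tau_n$, translated by $\delta/(4n)$ in the $x$-direction. Let $R_2^n,R_3^n$ be its boxes. Take the $T_j$ so large that, for $\tau_n\ge T_j$, \eqref{slope} holds, $\epsilon_n\le\rho_n^3$, and the error in Theorem \ref{trap} is at most $1/j$.

Since $L_n=\sqrt{2\tau_n}\ge n^{1/4}$, the numbers $\ell_n$ and $\epsilon_n\rho_n^{-k}$ decay faster than any power of $n$. Hence $\sum M_n$ converges in $C^\infty$. If $T_1$ is large, the slabs on which the $M_n$ vary are disjoint and lie in $\{0<x<\delta/3\}$, and $2\sum\epsilon_n<\delta/4$.

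Choose a smooth nondecreasing $H(x)$ equal to $x$ for $x\le-\delta/2$, to $0$ on $[0,\delta/3]$, and to $x-2\sum\epsilon_n$ for $x\ge\delta/2$. Choose a cutoff $\eta(y,z)$ equal to $1$ on $[-\delta/4,\delta/4]^{d-1}$ and supported in $(-\delta/2,\delta/2)^{d-1}$. Define
\[
m=\eta\Big(H+\sum_nM_n\Big)+(1-\eta)x\ \text{ in }U,\qquad m=m_0\ \text{ elsewhere}.
\]
This function satisfies (H), and $m-M_n$ is constant on $R_3^n$. Since $\Sigma\subset U\cup\{q\}$, Lemma \ref{local} and \eqref{well} give
\begin{equation}\label{twopieces}
\lambda(s)=\min\{c(q),\lD(s;U)\}+o(1).
\end{equation}

\textbf{Step 4:} (The profile of $m$.) Given $s$, call $n$ active if $s\epsilon_n^4\ge1$. Take a partition $\zeta_0^2+\sum\zeta_n^2=1$, the sum being over active $n$, with $\zeta_n\in C_c^\infty(R_3^n)$ equal to $1$ near $\overline{R_2^n}$. We can arrange that
\[
|\nabla\zeta_0|^2+\sum|\nabla\zeta_n|^2\le C\sum\rho_n^{-2}\chi_n,
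\]
where $\chi_n$ is a cutoff supported in $R_3^n\setminus R_2^n$ with $|\nabla\chi_n|\le C/\rho_n$. For $\phi\in C_c^\infty(U)$, \eqref{slope} and integration by parts give
\[
c_0s\epsilon_n^2\int\chi_n\phi^2e^V\le\int\chi_n\phi^2\,\partial_xe^V\le C\rho_n^{-1}\int_{R_3^n}(\phi^2+|\nabla\phi|^2)e^V .
\]
For active $n$ we have $\rho_n^{-3}/(s\epsilon_n^2)\le s^{-1/4}$. The IMS formula therefore gives
\[
\int|\nabla\phi|^2e^V\ge\int|\nabla(\zeta_0\phi)|^2e^V+\sum\int|\nabla(\zeta_n\phi)|^2e^V-Cs^{-1/4}\int(\phi^2+|\nabla\phi|^2)e^V .
\]
On the support of $\zeta_0$ we have $\partial_xV\ge-1$, by \eqref{slope}. So \eqref{hardy}, on segments parallel to the $x$-axis, bounds the first term on the right from below by $K\int\zeta_0^2\phi^2e^V$. Together with \eqref{twopieces} and $\lambda(s)\le\lD(s;R_3^n)$, this gives
\[
\lambda(s)=\min\Big\{c(q),\inf_n\lD(s;R_3^n)\Big\}+o(1).
\]
For fixed $n$ and large $s$ we have $\kappa(2sM_n;R_3^n)\ge K-1$, so $\lD(s;R_3^n)\ge c(q)$. Thus any finite number of indices can be discarded. As $n\to\infty$, $c\to c(p)$ uniformly on $R_3^n$, and the error in Theorem \ref{trap} tends to zero. By \eqref{env},
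\[
\lambda(s)=\min\{c(q),c(p)+F_0(\tau(s))\}+o(1)=c(p)+F(\tau(s))+o(1).
\]
This proves (1).\qed

\section{Proof of Theorem \ref{finite}}
\textbf{Proof of (1):} The set $\Sigma$ is finite. Near each of its points, the Morse lemma with parameters gives coordinates $(x,z)\in\R\times\R^{d-1}$ in which $m=b(x)-|z|^2$, with $b'\ne0$ for $x\ne0$. If the point is a local maximum, it is strict, and \eqref{well} applies to small balls around it. If not, $b$ is monotone, or first decreases and then increases. Then \eqref{hardy} gives $\kappa(V;B_r)\ge c_0r^{-2}$ for all $s$. Apply Lemma \ref{local} and let $r\to0$.\qed

\medskip
\noindent\textbf{Proof of (2):} Choose orthonormal coordinates $(x,y,z)$ centred at $p$, with the $(x,y)$-plane contained in $\ker\mathsf H$. For small $x>0$ put
\[
E(x)=x^{-2-\frac12\sin\log\log(1/x)},\qquad b(\pm x)=\pm e^{-E(x)},\qquad b(0)=0 .
\]
Then $1\le-xE'/E\le3$. The function $b$ is smooth and flat at $0$, and $b'>0$ elsewhere. The germ
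\[
m_*=b(x)-x^2y^2-y^4+\tfrac12\mathsf H(z,z)-|z|^4
\]
has an isolated critical point at $0$, with Hessian $\mathsf H$, and this point is not a local maximum. Extend $m_*$ by Lemma \ref{extend}.

Let $\kappa_r(s)=\kappa\big(2s(b-x^2y^2-y^4);(-r,r)^2\big)$. The variables $z$ separate, and their contribution tends to zero by \eqref{well}. By Lemma \ref{local}, it suffices to show for all small $r$ that
\[
\liminf_{s\to+\infty}\kappa_r(s)=0,\qquad\limsup_{s\to+\infty}\kappa_r(s)\ge c_0r^{-2},
\]
with $c_0$ independent of $r$. Define $\xi=\xi(s)$ by $E(\xi)=\log s$. Then $\xi\ge1/\log s$, and $\xi^2\log s=\xi^{-\frac12\sin\log\log(1/\xi)}$ has lower limit $0$ and upper limit $\infty$. So it is enough to prove, for large $s$, that
\begin{equation}\label{twosided}
\frac{c_0}{r^2+\xi^2\log s}\le\kappa_r(s)\le\frac C{\xi^2\log s}.
\end{equation}

Let $w(x)=\min\{s^{-1/4},s^{-1/2}/|x|\}$. The marginal weight is
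\[
\omega(x)=\int_\R e^{2s(b-x^2y^2-y^4)}dy\asymp e^{2sb}w .
\]
For the upper bound use $\chi(x/\xi)\chi(y/r)$, where $\chi\in C_c^\infty(-1,1)$ equals $1$ on $[-\frac12,\frac12]$. On its support $s|b|\le1$. Its mass is at least $c_0s^{-1/2}\log s$, and its energy is at most $Cs^{-1/2}\xi^{-2}$.

For the lower bound, let $\pi_x$ be the probability measure proportional to $e^{-2s(x^2y^2+y^4)}dy$. Rescaling $y$ by $w$ shows that its Poincar\'e constant is at most $Cw^2$. For a test function $\phi$ put $f=\int\phi\,d\pi_x$. Then
\[
f'=\int\phi_xd\pi_x-\operatorname{Cov}_{\pi_x}(\phi,4sxy^2).
\]
Since $s|x|w^3\le1$, we get $f'^2\le C\int|\nabla\phi|^2d\pi_x$. Thus \eqref{hardy} gives
\[
\frac1{\kappa_r(s)}\le Cs^{-1/2}+C\iint_{-r<x<x'<r}\frac{\omega(x)}{\omega(x')}\,dx\,dx' .
\]
As $b$ increases, the region $|x'|\le2\xi$ contributes at most $C\int_{-r}^rw\int_{-2\xi}^{2\xi}w^{-1}\le C\xi^2\log s$.

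Elsewhere the integrand is bounded. Indeed, $w(x)\le2w(x')$ if $x'<0$ or $x\ge x'/2$. If $x'>2\xi$ and $x<x'/2$, then $b(x')\ge s^{-1/2}$ and $b(x)\le b(x')^2\le b(x')/2$. In that case the integrand is at most $Cs^{1/4}e^{-\sqrt s}$. This proves \eqref{twosided} and the theorem.\qed

\end{document}
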